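\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gk}{\mathcal G_k}
\newcommand{\opt}{\operatorname{opt}}
\renewenvironment{proof}{\par\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Bend-Minimum Orthogonal Drawings in Linear Time\\ for Planar Graphs Excluding a Wheel and a Theta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Frati tests in linear time whether an outerplanar graph, that is, a graph with no $K_4$ minor and no $K_{2,3}$ minor, has a planar orthogonal drawing without bends. We replace $K_4$ by an arbitrary fixed wheel and $K_{2,3}$ by an arbitrary fixed subdivision of $K_{2,t}$. For planar graphs excluding both, we minimize the number of bends over all embeddings in linear time, and we maintain the minimum under edge updates in logarithmic amortized time. If only one of the two minors is excluded, then already the zero-bend problem is W[1]-hard with respect to the size of that minor.
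\end{abstract}

\section{Introduction}

Minimizing the number of bends of a planar orthogonal drawing is a central problem in graph drawing. When the embedding is given, it is solved by the flow algorithm of Tamassia~\cite{tam}. When the embedding can be chosen, which is the setting of this paper, Garg and Tamassia~\cite{gt} showed that it is NP-hard even to decide whether there is a \emph{planar rectilinear drawing}, that is, one without bends.

Linear-time algorithms are known for few classes. Didimo et al.~\cite{dlop} minimize bends in linear time when the maximum degree is $3$. With vertices of degree $4$, Frati~\cite{frati} tests rectilinear planarity of outerplanar graphs in linear time. He asked whether bends can be minimized within the same bound, and whether the test extends to series-parallel graphs. For graphs of treewidth $2$, Didimo et al.~\cite{dklo} gave a quadratic test, and a linear one for the case in which no two parallel components share a pole. Ortali~\cite{ortali} tests series-parallel graphs with $d$ vertices of degree $4$ in $2^{O(d)}n$ time.

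For bend minimization, the algorithm of Di Giacomo et al.~\cite{dlm} takes $O(n^3\log^2 n)$ time at treewidth $2$, and its exponent grows with the treewidth. Jansen et al.~\cite{jansen} proved that the problem is W[1]-hard for this parameter. It is fixed-parameter tractable in the number of vertices of degree $4$~\cite{dl}, and in the number of bends plus the number of vertices of degree at most $2$~\cite{ddlmo}. Both of these parameters can be linear in $n$ for outerplanar graphs.

We start from the fact that the outerplanar graphs are those excluding the smallest wheel, $K_4$, and the smallest theta graph with no edge between its ends, $K_{2,3}$. Let $\Gk$ be the class of planar graphs with no $W_k$ minor and no $\Theta_k$ minor. Here $W_k$ is the wheel with $k$ spokes, and $\Theta_k$ consists of $k$ internally disjoint paths of length $k$ between two vertices. Every subdivision of $K_{2,t}$ is a minor of some $\Theta_k$. The class $\mathcal G_3$ contains all outerplanar graphs, and every planar graph lies in some $\Gk$. We prove the following results.
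\begin{itemize}
\item A bend-minimum planar orthogonal drawing of a graph in $\Gk$ can be computed deterministically in $f(k)\cdot n$ time. Moreover, the drawing has at most $f(k)$ bends on each edge (Theorem~\ref{th:main}).
\item For fixed $k$, the minimum number of bends can be maintained in $O(\log n)$ amortized time per edge insertion or deletion (Theorem~\ref{th:dynamic}).
\item Neither exclusion can be omitted from the first result, unless $\mathrm{FPT}=\mathrm{W[1]}$. This holds even for testing rectilinear planarity (Theorem~\ref{th:hard}).
\end{itemize}
Table~\ref{tab} compares the running times. The question about all series-parallel graphs remains open.

\begin{table}[htb]\centering\small
\begin{tabular}{|l|c|c|c|}\hline
 & Zero bends, earlier & Minimum bends, earlier & This paper, both problems\\\hline
Outerplanar & $O(n)$~\cite{frati} & $O(n^3\log^2n)$~\cite{dlm} & $O(n)$\\\hline
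No $K_4$, no $\Theta_k$ & $O(n^2)$~\cite{dklo} & $O(n^3\log^2n)$~\cite{dlm} & $f(k)\cdot n$\\\hline
No $W_k$, no $\Theta_k$ & $n^{f(k)}$~\cite{dlm} & $n^{f(k)}$~\cite{dlm} & $f(k)\cdot n$\\\hline
No $W_k$ & $n^{f(k)}$~\cite{dlm} & $n^{f(k)}$~\cite{dlm} & W[1]-hard\\\hline
No $\Theta_k$ & $n^{f(k)}$~\cite{dlm} & $n^{f(k)}$~\cite{dlm} & W[1]-hard\\\hline
\end{tabular}\vspace{2mm}
\caption{Planar graphs with excluded minors and variable embedding.}\label{tab}
\end{table}

Our algorithm uses the \emph{spirality} of Di Battista et al.~\cite{dlv}, which measures how far a component of the SPQR-tree turns between its poles. The main step is to show that, for a graph in $\Gk$, \emph{some} optimal drawing has bounded spirality in all components at once. A dynamic program with tables of constant size then finds such a drawing. We encode the outer face by a mark on one angle, so the SPQR-tree never has to be re-rooted.

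To bound the spiralities we define the \emph{width} of a component, which counts the long parallel paths that it contains as a minor. The width is less than $k$, and it is superadditive over every minimal cut between the poles. In such a cut, either all subcomponents have smaller width, and we use induction, or one has full width and the others have width zero. A component of width zero can have large spirality only by having many bends, so unwinding it saves bends. We show that this saving pays for unwinding the rest of the cut, however deep the SPQR-tree is.

Graphs are simple and, except in Section~\ref{se:dynamic}, connected and of maximum degree at most $4$. Connected components can be drawn separately, and a vertex of larger degree rules out any orthogonal drawing. Section~\ref{se:pre} fixes the notation. Section~\ref{se:spir} bounds the spiralities, Section~\ref{se:alg} contains the algorithms, and Section~\ref{se:hard} the hardness result. Section~\ref{se:con} lists open problems.

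\section{Preliminaries}\label{se:pre}

\subsection{Orthogonal Representations}

An \emph{embedding} is a planar rotation system. A \emph{dart} is an edge with a direction, and a \emph{corner} is the sector between two consecutive edges around a vertex. The boundary of a face is traversed with the face on its left.

A \emph{representation} consists of an embedding, a positive integer \emph{angle} for each corner, an integer $\beta(u,v)=-\beta(v,u)$ for each dart, and one \emph{marked} corner. The \emph{turn} of a corner with angle $a$ is $2-a$, increased by $8$ if the corner is marked. The turn of a face is the sum of the turns of its corners and of the values $\beta$ of its darts. The turn of a path along a face is defined in the same way, using only its inner corners. We require that the angles at each vertex add up to $4$ and that every face has turn $4$. The face containing the mark is the \emph{outer face}, and the edge $uv$ has $|\beta(u,v)|$ \emph{bends}.

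This restates the model of Tamassia~\cite{tam}, with angles measured in right angles and $\beta$ counting left minus right bends. Every planar orthogonal drawing yields a representation with no more bends, in which any corner of the outer face may be marked. Conversely, a representation with $b$ bends is realized by a planar orthogonal drawing with $b$ bends, which can be computed in $O(n+b)$ time~\cite{tam}.

The \emph{rotation} of a path or cycle in a drawing is its number of left turns minus its number of right turns. A simple cycle has rotation $\pm4$. By Euler's formula, the condition at the vertices implies that the average turn of a face is $4$. Hence the condition on the faces needs to be checked only for all faces but one. The next lemma is a special case of the join operation in~\cite{frati}.

\begin{lemma}\label{le:glue}
Let $H_1$ and $H_2$ be representations of graphs that share only a vertex $v$. Suppose that $H_1$ has a corner at $v$ with angle $a$, that the outer face of $H_2$ has a corner at $v$ with angle $b$, and that $a+b\ge6$. Then $H_2$ can be inserted into the former corner, merging the two faces and changing no bend and no other angle.
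\end{lemma}
\begin{proof}
Discard the mark of $H_2$. Replace the two corners by two corners with positive angles of sum $a+b-4$. The angles at $v$ add up to $4$, and the merged face has turn $4+(4-8)+4=4$.
\end{proof}

\subsection{Components and Spirality}

Let $G$ be a $2$-connected planar graph with at least three vertices. To prepare for cut-vertices, we allow \emph{corner costs}. Depending on its vertex, on its angle, and on whether it is marked, a corner is either forbidden or has a given integer cost. The \emph{cost} of a representation is its number of bends plus the costs of its corners.

We use the SPQR-tree of $G$~\cite{dt}, which can be computed in linear time~\cite{gm}. Its leaves, the Q-nodes, are the edges of $G$. The skeleton of an S-, P-, or R-node is a cycle, a bundle of at least three parallel edges, or a simple $3$-connected graph, respectively. Every skeleton is a minor of $G$, and no two S-nodes or two P-nodes are adjacent.

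An edge of the tree divides $G$ into two subgraphs $K$ and $\bar K$ that share two vertices $s,t$. We call them \emph{components} with \emph{poles} $s,t$. The component $K$ is a Q-, S-, P-, or R-component according to the end-node of the tree edge on its side. In the last three cases, the skeleton $F$ of that node is the \emph{frame} of $K$. One edge $e_0=st$ of $F$ stands for $\bar K$. Every other edge $e$ stands for a component $K_e$, called a \emph{piece} of $K$. The components \emph{below} $K$ are its pieces, their pieces, and so on. The graph $K+e_0$ is $2$-connected, and its embeddings correspond to independent choices of embeddings for $F$ and for the graphs $K_e+e$. We also use the \emph{trivial frame} $K+e_0$, whose pieces are the edges of $K$.

A \emph{shape} of $K$ consists of an embedding of $K+e_0$, positive integer angles for the corners not bounded by $e_0$, values $\beta$ for the darts of $K$, and $m\in\{0,1\}$ marks on these corners. No corner may be forbidden. The angles add up to $4$ at every vertex other than $s,t$, and to some $\alpha_s,\alpha_t\le3$ at the poles. Every face not incident to $e_0$ has turn $4$. The cost is defined as above, and the \emph{type} of the shape is $(\alpha_s,\alpha_t,m)$.

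Removing $e_0$ from its two faces leaves two \emph{boundary paths}, one from $s$ to $t$ and one from $t$ to $s$. Let $\tau(s,t)$ and $\tau(t,s)$ be their turns. Our version of the \emph{spirality} of~\cite{dlv} is
\[\sigma_K(s,t)=-\sigma_K(t,s)=\tfrac12\big(\tau(s,t)-\tau(t,s)\big)\in\tfrac12\Z.\]
For a single edge it equals $\beta(s,t)$. There are $\varphi=|E(K)|-|V(K)|+1$ faces not incident to $e_0$, and the turns of all corners add up to $4\varphi+8m-\alpha_s-\alpha_t$. So, in both directions,
\begin{equation}\label{eq:tau}
\tau=\sigma_K+h_K,\qquad\text{where } h_K=4m-\tfrac12(\alpha_s+\alpha_t)\in[-4,4].
\end{equation}

For an edge $e$ of a frame $F$, write $\sigma_e$ and $h_e$ for the values of $K_e$, and set $\sigma_{e_0}=\sigma_K$. A shape of $K$ is given by an embedding of $F$, the angles and marks of the corners of $F$ not bounded by $e_0$, and a shape of each piece. The conditions on angle sums and marks involve only the types of the pieces. For each face of $F$ not incident to $e_0$, the remaining condition is
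\begin{equation}\label{eq:face}
\sum_{\text{corners}}\text{turn}+\sum_{\text{darts}}(\sigma_e+h_e)=4.
\end{equation}
For the two faces at $e_0$, the same sums without $e_0$ give $\tau(s,t)$ and $\tau(t,s)$. Thus shapes of equal type and spirality are interchangeable.

Similarly, a representation of $G$ consists of shapes of $K$ and $\bar K$ and four corners at the poles, subject to two equations of the form~\eqref{eq:face}. Subtracting these equations gives
\begin{equation}\label{eq:comp}
|\sigma_K(s,t)-\sigma_{\bar K}(s,t)|\le6.
\end{equation}

To \emph{lower} a shape by $j$ in the direction $(s,t)$ is to replace it by a shape of the same type in which $\sigma_K(s,t)$ is smaller by $j$. We use three operations.
\begin{description}
\item[Flip.] Mirroring a shape preserves its type and cost. It negates the spirality of $K$ and of all components below $K$.
\item[Twist.] Subtract an integer $j\ge0$ from $\beta$ on each of the at most three darts of $K$ that leave $s$. The faces not incident to $e_0$ keep their turns. So this lowers the shape by $j$ at extra cost at most $3j$.
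\item[Shift.] Let $q:V(F)\to\Z$. Lowering each piece with poles $u,v$ by $q(v)-q(u)$ in the direction $(u,v)$ preserves~\eqref{eq:face} and lowers $K$ by $q(t)-q(s)$. Likewise, lowering both $K$ and $\bar K$ by $j$ turns a representation of $G$ into another one.
\end{description}

The spirality of an S-component is a sum of \emph{terms}, which we list in order from $s$ to $t$. Each piece contributes its spirality. Each inner vertex of the path $F-e_0$ contributes half the difference between the turns of its two corners in $F$, which is at most $5$ in absolute value. Any single term can be negated without changing the cost or the type, by flipping the piece or by exchanging the angles and marks of the two corners.

\section{Bounded Spirality}\label{se:spir}

In this section $G\in\Gk$ is $2$-connected and has arbitrary corner costs. A \emph{constant} is a number that depends only on $k$.

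\subsection{Width and Bonds}

A \emph{bond} of a frame $F$ is a partition $(X,Y)$ of $V(F)$ into two sets that induce connected subgraphs. It is a \emph{main} bond if $s\in X$ and $t\in Y$. The edges between $X$ and $Y$, and the corresponding pieces, \emph{cross} the bond. Their spiralities are measured from $X$ to $Y$. The frame of a P- or R-component is $3$-edge-connected, so at least two pieces cross each of its main bonds.

\begin{definition}
The \emph{width} $w(K)$ of a component $K$ is the largest $j$ for which $K$ contains disjoint connected vertex sets $X\ni s$ and $Y\ni t$ and $j$ internally disjoint paths from $X$ to $Y$, each having at least $k$ edges and no inner vertex in $X\cup Y$.
\end{definition}

\begin{lemma}\label{le:width}
The following statements hold.
\begin{enumerate}[(a)]
\item Every component has width less than $k$.
\item The widths of the pieces that cross a main bond add up to at most $w(K)$. In particular, the pieces of an S-component $K$ have width at most $w(K)$.
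\item There is a constant $N$ such that the frames of P- and R-components, and the trivial frames of components of width $0$, have at most $N$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
A component of width at least $k$ has a $\Theta_k$ minor, which proves (a).

For (b), let $(X,Y)$ be the bond. For each crossing piece $K_e$, take sets $X_e,Y_e$ and paths that realize its width. Add to $X$ all sets $X_e$ and all pieces with both poles in $X$, and do the same for $Y$. The two resulting sets are disjoint and connected, and the chosen paths join them as required.

For (c), a P-skeleton has at most four edges. By a theorem of Oporowski, Oxley, and Thomas~\cite{oot}, every sufficiently large $3$-connected graph has a $W_k$ or a $K_{3,k}$ minor. Since $G$ is planar, this bounds the size of the R-skeletons. If $w(K)=0$, every path from $s$ to $t$ in $K$ has fewer than $k$ edges. Every edge of $K$ lies on such a path, because $K+e_0$ is $2$-connected. Hence $K$ has at most $4^k$ edges.
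\end{proof}

We call the frames in (c) \emph{small}, and we set $C=30N+1$.

\begin{lemma}\label{le:bonds}
Consider a shape of a component $K$ with a small frame $F$.
\begin{enumerate}[(a)]
\item There is $p:V(F)\to\Z$ with $|\sigma_e(u,v)-(p(v)-p(u))|\le C$ for every edge $e=uv$ of $F$, including $e_0$.
\item Let $y>0$. If an edge $e=uv$ of $F$ has $\sigma_e(u,v)\ge N(y+C)+C$, then there is a bond with $u\in X$ and $v\in Y$ all of whose crossing edges have spirality at least $y$.
\item Let $j$ be an integer with $0\le j\le\sigma_K(s,t)$. There is a list of $\max\{0,j-C\}$ main bonds with the following property. If a piece $K_e$ crosses $j_e\ge1$ bonds of the list, then it crosses all of these in the same direction, and $\sigma_e\ge j_e-C$ in that direction.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a face of $F$ with $r\ge2$ darts. By~\eqref{eq:face}, or by~\eqref{eq:tau} if the face is incident to $e_0$, the sum of $\sigma_e$ over its darts has absolute value at most $4+9r+4r\le15r$. The sum along a cycle is, up to sign, the sum over the faces on one of its sides, so its absolute value is at most $30N$. Define $p$ by adding up spiralities along a spanning tree and then rounding down. This proves (a).

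Suppose that $p(u)<\lambda\le p(v)$. Let $X_0$ be the connected component of $u$ in the subgraph induced by $\{x:p(x)<\lambda\}$. Let $Y$ be the connected component of $v$ in $F-X_0$, and let $X=V(F)\setminus Y$. Every connected component of $F-X_0$ has a neighbor in $X_0$, so $(X,Y)$ is a bond. Each crossing edge leaves $X_0$. Hence it goes from a vertex with $p<\lambda$ to one with $p\ge\lambda$.

In (b) we have $p(v)-p(u)\ge N(y+C)$, and $F$ has at most $N$ vertices. So two consecutive values of $p$ in $[p(u),p(v)]$ differ by at least $y+C$. Take the larger one as $\lambda$.

In (c) we have $p(t)-p(s)\ge j-C$. Take the bonds for $u=s$, $v=t$, and $\lambda=p(s)+1,\dots,p(s)+j-C$. A piece crosses them only in the direction in which $p$ increases, and $j_e$ is at most this increase.
\end{proof}

\subsection{Lowering the Spirality}

We first show that the spirality can be moved towards zero by any amount at constant extra cost. A component is \emph{$(\theta,\gamma)$-tame} if each of its shapes can be lowered, in either direction, by any integer $j$ with $0\le j\le\sigma_K$, at extra cost at most $\theta j+\gamma$. A single edge is $(-1,0)$-tame. By twisting, every component is $(3,0)$-tame.

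\begin{lemma}\label{le:tame}
There is an integer constant $\gamma\ge0$ such that every component is $(0,\gamma)$-tame and every component of width $0$ is $(-1,\gamma)$-tame.
\end{lemma}
\begin{proof}
We establish two rules, for any $\gamma\ge0$.

\emph{Rule 1. Let $K$ have a small frame, and let each piece $K_e$ that crosses a main bond be $(\theta_e,\gamma)$-tame, with $\theta_e\ge-1$. Let $\theta\ge-1$, and suppose that $\sum\theta_e\le\theta$ for the pieces crossing any one main bond. Then $K$ is $(\theta,N(\gamma+4C)+4C)$-tame.}

Take the $j'=\max\{0,j-C\}$ bonds of Lemma~\ref{le:bonds}(c). We lower each piece $K_e$ with $j_e\ge1$ by $j_e$. If $j_e\le C$, we twist. Otherwise we use tameness for $j_e-C$ units and twist for the other $C$. In both cases the extra cost is at most $\theta_ej_e+\gamma+4C$. This is the shift in which $q(v)$ counts the bonds of the list with $v\in Y$, so it lowers $K$ by $j'$. Summing bond by bond gives $\sum\theta_ej_e\le\theta j'$. A final twist of $K$ by $j-j'\le C$ proves the rule.

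\emph{Rule 2. If all pieces of an S-component are $(\theta,\gamma)$-tame, with $\theta\ge0$, then it is $(\theta,\gamma+30)$-tame.}

Let $r$ be the amount by which we still have to lower, initially $j$. The sum of the terms is always at least $r$. So while $r>0$ there is a positive term $x$. If $2x\le r$, negate it and continue. Otherwise we finish in one step. If $x$ belongs to a vertex, then $r<10$ and we twist. If $x$ belongs to a piece and $r\le x$, we lower the piece by $r$. If $x<r<2x$, we lower the piece by $2x-r<x$ and then flip it, so that its spirality becomes $x-r$. The extra cost is at most $\theta j+\gamma+30$.

Rule~1 for trivial frames, with $\theta_e=\theta=-1$, proves the claim for width $0$. We continue by induction on the width $w\ge1$, enlarging $\gamma$ in each step. So let all components of width less than $w$ be $(0,\gamma)$-tame. Suppose that those of width $w$ are $(\theta,\gamma)$-tame for some $\theta\in\{1,2,3\}$, as is the case for $\theta=3$.

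Let $K$ be a P- or R-component of width $w$. Set $\theta_e=\theta$ for its pieces of width $w$, set $\theta_e=-1$ for those of width $0$, and set $\theta_e=0$ for the widths in between. If no piece of width $w$ crosses a given main bond, then $\sum\theta_e\le0$ for this bond. If one does, then at least one further piece crosses, and all further crossing pieces have width $0$ by Lemma~\ref{le:width}(b). In both cases $\sum\theta_e\le\theta-1$. By Rule~1, $K$ is $(\theta-1,\gamma')$-tame for a constant $\gamma'\ge\gamma$.

The pieces of an S-component of width $w$ have width at most $w$ and are not S-components. So by Rule~2, all components of width $w$ are $(\theta-1,\gamma'+30)$-tame. Three such steps reach $\theta=0$. Since $w<k$, there are fewer than $3k$ steps in total.
\end{proof}

Next we remove the extra cost, by lowering only in steps of a fixed size. The \emph{value} of a shape of $K$ is the pair formed by its cost and by the sum of the absolute spiralities of $K$ and of all components below $K$. Values are compared lexicographically. A flip preserves the value. For integers $1\le M\le T$, a component is \emph{$(M,T)$-reducible} if every shape with spirality at least $T$ in some direction can be lowered by $M$ in that direction so that its value decreases. By repetition, it is then $(M',T')$-reducible for every positive multiple $M'$ of $M$ and every $T'\ge T+M'$.

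\begin{lemma}\label{le:reduce}
There are constants $M$ and $T$ with the following properties.
\begin{enumerate}[(a)]
\item Every component is $(M,T)$-reducible.
\item If some of the terms in a shape of an S-component have sum at least $T$, then this sum can be decreased by $M$. The other terms, the type, and the total cost of the corners of the frame are unchanged, and the value of no piece increases.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first an S-component whose pieces are $(M,T)$-reducible, with $T>5$. We claim that it satisfies (b) with the constants
\[M'=M\cdot(2T)!\qquad\text{and}\qquad T'=M'(T+M')+2T^2M'.\]
Look only at the selected terms. Those that are at least $T$ belong to pieces. If one is at least $T+M'$, lower that piece by $M'$. If $M'/M$ of them are at least $T$, lower each of these pieces by $M$. Otherwise, the terms in the interval $(0,T)$ have sum at least $2T^2M'$. They take fewer than $2T$ values, so some value $x$ occurs at least $M'$ times. The integer $2x$ divides $M'$, and we negate $M'/(2x)$ terms equal to $x$. This proves the claim. Selecting all terms shows that the S-component is $(M',T')$-reducible, because its own absolute spirality decreases.

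We now prove (a) by induction on the width. By Lemma~\ref{le:tame}, components of width $0$ are $(\gamma+1,\gamma+1)$-reducible. Let $w\ge1$, and let the components of width less than $w$ be $(M,T)$-reducible. We may assume that $M>2\gamma$ and $T>5$.

Let $K$ be a P- or R-component of width $w$ with $\sigma_K\ge N(T+C)+C$. Lemma~\ref{le:bonds}(b), applied to $e_0$, gives a main bond whose crossing pieces have spirality at least $T$. We lower each of them by $M$, which lowers $K$ by $M$. If they all have width less than $w$, we use their reducibility, and the value of $K$ decreases. Otherwise one of them has width $w$, and the others, of which there is at least one, have width $0$. Then we use Lemma~\ref{le:tame}, and the cost changes by at most $\gamma+(\gamma-M)<0$.

The claim now handles the S-components of width $w$, with larger constants. This proves (a). One more application of the claim gives constants for which both (a) and (b) hold.
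\end{proof}

\subsection{Representations of Minimum Cost}

Fix any edge $e^*$ of $G$, and call a component \emph{rooted} if it does not contain $e^*$. The rooted components are $G-e^*$ and the components below it. The edge $e^*$ need not lie on the outer face.

\begin{theorem}\label{th:bounded}
There is a constant $\Lambda$ with the following property. If a $2$-connected graph $G\in\Gk$ with corner costs has a representation, then it has one of minimum cost in which every rooted component has absolute spirality at most $\Lambda$.
\end{theorem}
\begin{proof}
Among the representations of minimum cost, choose one that minimizes the sum of the absolute spiralities of the rooted components. Then no rooted component has another shape with the same type and spirality and a smaller value. Define
\[J=N\gamma+1,\qquad y_0=\max\{T,J+6\},\qquad y_{i+1}=N(y_i+C)+C+T.\]

First, $|\sigma_{G-e^*}|<y_0$. Otherwise, by~\eqref{eq:comp}, both $G-e^*$ and $e^*$ have spirality at least $J$ in the same direction. Lowering both by $J$ would change the cost by at most $\gamma-J<0$.

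Second, let $K'$ be a piece of a rooted component $K$, with $|\sigma_{K'}|\ge y_{i+1}$. We claim that $|\sigma_K|\ge y_i$ and $w(K)\ge w(K')$, and that $w(K)>w(K')$ if $K$ is a P- or R-component.
\begin{itemize}
\item Let $K$ be an S-component, directed so that $\sigma_{K'}>0$. The statement on the widths is Lemma~\ref{le:width}(b). If $|\sigma_K|<y_i$, the terms other than $\sigma_{K'}$ have sum at most $-T$. Lower $K'$ by $M$ using Lemma~\ref{le:reduce}(a). Increase the sum of the other terms by $M$ using Lemma~\ref{le:reduce}(b) in the opposite direction. This keeps $\sigma_K$ and decreases the value of $K$, a contradiction.

\item Let $K$ be a P- or R-component. By Lemma~\ref{le:bonds}(b), $K'$ crosses a bond all of whose crossing edges have spirality at least $y_i$. If $e_0$ does not cross this bond, lower every crossing piece by $M$ using Lemma~\ref{le:reduce}(a). This keeps $\sigma_K$ and decreases the value of $K$, a contradiction. So $e_0$ crosses the bond. Name the poles so that the bond is main. Then $\sigma_K(s,t)\ge y_i$, and $\sigma_{\bar K}(s,t)\ge J$ by~\eqref{eq:comp}.

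Suppose that some crossing piece has width $0$. Use Lemma~\ref{le:tame} to lower all crossing pieces, and also $\bar K$, by $J$. These are at most $N$ components, so the cost of the representation changes by at most $N\gamma-J<0$, a contradiction. Hence all crossing pieces have positive width. There are at least two of them, so Lemma~\ref{le:width}(b) gives $w(K)>w(K')$.
\end{itemize}

Set $\Lambda=y_{2k}$, and suppose that a rooted component $K_0$ has $|\sigma_{K_0}|\ge\Lambda$. The two statements yield rooted components $K_1,\dots,K_{2k}$ such that $K_{i-1}$ is a piece of $K_i$ and $|\sigma_{K_i}|\ge y_{2k-i}$. No two consecutive ones are S-components. So the width increases at least $k$ times along this sequence and never decreases, contradicting Lemma~\ref{le:width}(a).
\end{proof}

\section{Minimizing the Number of Bends}\label{se:alg}

We treat $2$-connected graphs in Section~\ref{se:2con}, graphs with cut-vertices in Section~\ref{se:general}, and edge updates in Section~\ref{se:dynamic}.

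\subsection{$2$-Connected Graphs}\label{se:2con}

An S-component may have many pieces, so we also need to bound the partial sums of its terms. Note that $\Lambda\ge5$ is an integer.

\begin{lemma}\label{le:signs}
Let $x_1,\dots,x_r\in\frac12\Z$, and suppose that these numbers and their sum have absolute value at most $\Lambda$. Then some of them can be negated so that the sum is unchanged and every prefix sum has absolute value at most $19\Lambda^3$.
\end{lemma}
\begin{proof}
For $a\in\{\frac12,1,\dots,\Lambda\}$, let $n_a$ be the number of entries $a$ minus the number of entries $-a$. Among the choices of signs that give the right sum, take one minimizing $\sum|n_a|$. If $n_a\ge4\Lambda$ and $n_b\le-4\Lambda$, then negating $2b$ entries $a$ and $2a$ entries $-b$ keeps the sum and decreases $\sum|n_a|$. So, by symmetry, we may assume that $n_a<4\Lambda$ for all $a$. The positive products $an_a$ then add up to at most $8\Lambda^3$, and therefore $\sum a|n_a|\le16\Lambda^3+\Lambda$.

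For each $a$, give the sign of $n_a$ to the first $|n_a|$ entries of absolute value $a$, and alternating signs to the others. This preserves $n_a$. Every prefix sum now has absolute value at most $\sum a(|n_a|+1)\le19\Lambda^3$.
\end{proof}

Call a shape of a rooted component $K$ \emph{bounded} if $K$ and all components below it have absolute spirality at most $\Lambda$, and the S-components among them have prefix sums of absolute value at most $19\Lambda^3$. Flips preserve this property. Applying Lemma~\ref{le:signs} bottom-up to the representation of Theorem~\ref{th:bounded}, we obtain a representation of minimum cost in which the shape of $G-e^*$ is bounded.

\begin{theorem}\label{th:2con}
Fix $k$. Given a $2$-connected $n$-vertex graph $G\in\Gk$ with corner costs, one can find in $O(n)$ time a representation of minimum cost, or report that no representation exists. In the output the shape of $G-e^*$ is bounded, and every edge has at most $\Lambda+6$ bends.
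\end{theorem}
\begin{proof}
We process the rooted components bottom-up. For each type and each spirality in $\frac12\Z\cap[-\Lambda,\Lambda]$, we compute the least cost of a bounded shape. This table has constant size. For a single edge, the type is $(0,0,0)$, the spirality is an integer, and the cost is its absolute value.

For a P- or R-component, we try every embedding of the frame, every choice of angles and marks for its corners, and every choice of one table entry per piece. We check the conditions on angles and marks and the equations~\eqref{eq:face}, and compute the resulting type, spirality, and cost. Since the frame is small, this takes constant time.

For an S-component, we scan the pieces from $s$ to $t$. A state records the type of the part scanned so far and the current prefix sum, and we keep the least cost of each state. A transition chooses the two corners at the next vertex and a table entry of the next piece, subject to the conditions on angles, marks, and prefix sums. The number of states is constant, so this takes constant time per piece.

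Finally, we combine each entry for $G-e^*$ with every choice of the four corners at $e^*$ and of $\beta(e^*)$. By~\eqref{eq:comp}, only $|\beta(e^*)|\le\Lambda+6$ is possible. The cheapest combination that is a representation has minimum cost among all representations. We recover it by following the stored choices top-down.
\end{proof}

\subsection{General Graphs}\label{se:general}

The conditions at the cut-vertices are those used for zero bends in~\cite{frati}; see also~\cite{dklo,ddlmo}. A block is \emph{trivial} if it is a single edge. A representation of a non-trivial block $B$ is \emph{admissible} if it has no angle $2$ at a vertex that $B$ shares with another non-trivial block. Such a vertex has degree $2$ in both blocks.

Let $\opt(B)$ be the least number of bends of an admissible representation of $B$. For a cut-vertex $c$ in $B$, let $\opt(B,c)$ be the same minimum under the further condition that the outer face has a corner at $c$ with angle at least $2$. Both numbers are $0$ for a trivial block. They are always finite, since $c$ has degree at most $3$ in $B$ and any choice of angles and mark can be completed by suitable bends. For blocks $B\neq B^*$, let $c(B,B^*)$ be the cut-vertex following $B$ on the path to $B^*$ in the block-cut-vertex tree.

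\begin{lemma}\label{le:blocks}
The minimum number of bends of a planar orthogonal drawing of $G$ is
\[\min_{B^*}\Big(\opt(B^*)+\sum_{B\ne B^*}\opt\big(B,c(B,B^*)\big)\Big).\]
Given $B^*$ and representations of the blocks attaining these terms, a representation of $G$ with the same bends can be built in $O(n)$ time.
\end{lemma}
\begin{proof}
Take any drawing of $G$, and let $B^*$ be a block with an edge on the outer face. If two non-trivial blocks share a vertex, each lies within one face of the other. So both have angles $1$ and $3$ there, and all blocks are drawn admissibly. For $B\ne B^*$ and $c=c(B,B^*)$, the connected component of $G-c$ containing $B^*-c$ lies in the outer face of $B$, and so do its edges to $c$. Hence $B$ has an outer angle of at least $2$ at $c$. This proves the lower bound.

Conversely, start with $B^*$ and visit the cut-vertices in order of distance from it. At a cut-vertex $c$ exactly one block is already present. We insert the others by Lemma~\ref{le:glue}. At most one of them is non-trivial, and we insert it first. If the block present is trivial, we have $a=4$ and $b\ge2$. Otherwise admissibility gives $a=b=3$. When we insert a trivial block, we have $b=4$, and there is a corner with $a\ge2$ because the current degree of $c$ is at most $3$. Each insertion takes constant time.
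\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
There are a function $f$ and a deterministic algorithm that, given $k\ge3$ and an $n$-vertex planar graph of maximum degree at most $4$ with no $W_k$ minor and no $\Theta_k$ minor, computes in $f(k)\cdot n$ time a planar orthogonal drawing with the minimum number of bends over all embeddings. The drawing has at most $f(k)$ bends on each edge.
\end{theorem}
\begin{proof}
All blocks lie in $\Gk$. We may take for $N$ the maximum of $4^k+1$ and the sizes of their P- and R-skeletons, and the other constants are computable from $k$ and $N$.

Root the block-cut-vertex tree at a block $B_0$. For $B\ne B_0$, let $c_B$ be its parent and set $U(B)=\opt(B,c_B)$; set $U(B_0)=0$. Theorem~\ref{th:2con} computes $U(B)$ in time linear in the size of $B$. To this end, we forbid the angles excluded by admissibility, and we allow the mark only on a corner at $c_B$ with angle at least $2$.

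In the sum of Lemma~\ref{le:blocks}, the term of $B$ is $U(B)$ unless $B$ lies on the path from $B_0$ to $B^*$. Define bottom-up
\[\delta(B)=\min\Big\{\opt(B),\ \min_{B'}\big(\opt(B,c_{B'})+\delta(B')\big)\Big\}-U(B),\]
where $B'$ ranges over the grandchildren of $B$. Then the minimum in Lemma~\ref{le:blocks} equals $\delta(B_0)+\sum_BU(B)$.

For a non-trivial block, the minimum in the definition of $\delta(B)$ is found by a single further application of Theorem~\ref{th:2con}. We again forbid the angles excluded by admissibility. A marked corner at a vertex $v$ with angle at least $2$ costs $\min(\{0\}\cup\{\delta(B'):c_{B'}=v\})$, and all other corners cost $0$. Trivial blocks take constant time.

Following the minimizers from $B_0$ yields an optimal block $B^*$. We compute the corresponding representations of the blocks by Theorem~\ref{th:2con} and combine them by Lemma~\ref{le:blocks}. Every edge has at most $\Lambda+6$ bends, so Tamassia's algorithm~\cite{tam} produces the drawing in linear time.
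\end{proof}

\subsection{Dynamic Graphs}\label{se:dynamic}

Bounded spirality also allows the condition on the faces to be checked modulo a constant. Let $G\in\Gk$ be $2$-connected and of maximum degree at most $4$. A \emph{labeling} of $G$ is defined like a representation with at most $\Lambda+6$ bends per edge, except that the turns of the faces are unconstrained. A \emph{split path} is a path along a face whose ends form a separation pair of $G$. Set $D=40\Lambda^3$ and $D'=2(N+2)(D+9)+1$.

\begin{lemma}\label{le:mod}
In the representation of Theorem~\ref{th:2con}, the turn of every split path lies in $[-D,D]$. Conversely, consider a labeling in which, modulo $D'$, every face has turn $4$ and every split path has a turn in $[-D,D]$. Then this labeling is a representation.
\end{lemma}
\begin{proof}
A split path from $u$ to $v$ is either an edge or runs along one side of the subgraph formed by a connected component of $G-\{u,v\}$ and its edges to $u$ and $v$. Such a subgraph is a component, or a union of consecutive components around an S-skeleton. The proof of~\eqref{eq:tau} applies in both cases. In the first case the absolute spirality is at most $\Lambda+6$, by~\eqref{eq:comp}. In the second case the spirality is a sum of cyclically consecutive entries of the following list: the terms of a rooted S-component $K$, the two terms of its poles, and the spirality of $\bar K$. Its absolute value is thus at most $38\Lambda^3+2\Lambda+16\le D-4$. This proves the first statement.

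For the converse, we show bottom-up that the boundary paths of every rooted component $K\ne G-e^*$ have turns in $[-D,D]$. This is clear for an edge. Otherwise they are split paths. For a P- or R-component, each consists of at most $N$ boundary paths of pieces and at most $N$ corners. So its turn has absolute value at most $N(D+9)$, and the congruence forces it into $[-D,D]$. For an S-component we argue in the same way, adding one piece at a time. Each intermediate path with at least two pieces is a split path.

For $G-e^*$, the same argument without its last step gives the bound $N(D+9)$. Every face of $G$ is incident to $e^*$, or is a face of the frame of a rooted P- or R-component that is not incident to $e_0$. So its turn has absolute value at most $(N+2)(D+9)$, and therefore equals $4$.
\end{proof}

We use the following theorem of Korhonen~\cite[Theorem~1.1]{korhonen}. Let an initially edgeless $n$-vertex graph undergo edge insertions and deletions, with treewidth always at most a fixed number $t$. After $O(n)$ time for initialization, a tree decomposition of width at most $9t+8$ can be maintained in $O(\log n)$ amortized time per update, together with the run of any bottom-up dynamic program that takes constant time per node. For a fixed formula of counting monadic second-order logic ($\mathrm{CMSO}_2$) with free edge sets $E_i$, the minimum of $\sum|E_i|$ over its solutions is computed by such a program~\cite{als,bpt}.

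\begin{theorem}\label{th:dynamic}
Fix $k$. Let an initially edgeless $n$-vertex graph undergo edge insertions and deletions that keep it in $\Gk$. After $O(n)$ time for initialization, the minimum number of bends of a planar orthogonal drawing, taken to be $\infty$ if some degree exceeds $4$, can be maintained in $O(\log n)$ amortized time per update.
\end{theorem}
\begin{proof}
The class $\Gk$ excludes a planar minor, so it has bounded treewidth~\cite{rs}. It remains to give a formula. Its free variables are $E_1,\dots,E_{\Lambda+6}$. It states that the maximum degree is at most $4$, and that one can choose a block $B^*$ in each connected component with an edge, and a labeling of each non-trivial block $B$, such that:
\begin{itemize}
\item the labeling is admissible and satisfies the congruences of Lemma~\ref{le:mod};
\item if $B\ne B^*$, the marked corner is at $c(B,B^*)$ and has angle at least $2$;
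\item each edge $e$ of $B$ lies in exactly $|\beta(e)|$ of the sets $E_i$.
\end{itemize}
By Theorem~\ref{th:2con} and Lemmas~\ref{le:blocks} and~\ref{le:mod}, the minimum of $\sum|E_i|$ is the minimum number of bends.

To express this in $\mathrm{CMSO}_2$, guess a proper $7$-coloring of the edges, which names the edges at each vertex, and a proper $5$-coloring of the vertices, which orients the edges. The rotation systems, angles, marks, and values $\beta$ are then given by labels from a finite set on the vertices and edges. Blocks, separation pairs, faces, and paths along faces are definable by connectivity. Turns modulo $D'$ are definable by counting labels. Finally, a rotation system is planar if and only if no bridge of a cycle attaches to both sides of that cycle~\cite[Chapter~4]{mt}, which is again a connectivity condition.
\end{proof}

\section{Excluding Only One Minor}\label{se:hard}

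We now show that both exclusions in Theorem~\ref{th:main} are needed. In the absence of either one, there are gadgets that force a large rotation and leave only its sign free. They play the role of the tendrils in~\cite{gt,jansen}.

An \emph{$\ell$-coil} is a graph of maximum degree at most $4$ with two vertices of degree $1$, its \emph{ends}, and a path between them, its \emph{spine}. We require that the spine has rotation $\pm\ell$ in every planar rectilinear drawing, and that some such drawing has both ends on the outer face. By mirroring, both signs occur. A single edge is a $0$-coil.

\begin{lemma}\label{le:coil}
There is an absolute constant $c_0$ such that, for every $\ell\ge8$, the following can be constructed in time polynomial in $\ell$:
\begin{enumerate}[(a)]
\item an outerplanar $\ell$-coil $O_\ell$;
\item an $\ell$-coil $Y_\ell$ such that, after adding an edge between its ends, every $3$-connected minor has at most $c_0$ edges.
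\end{enumerate}
\end{lemma}
\begin{proof}
Let the \emph{spiral} $A_h$ be the union of the $4$-cycles $(u_i,y_i,z_i,x_i)$ for $0\le i\le h$ and $(u_{i-1},u_i,x_i,y_{i-1})$ for $1\le i\le h$. It is a chain of $4$-cycles in which consecutive cycles share an edge, so it is outerplanar. Every vertex lies on at most three of the cycles. Hence giving angle $1$ to all inner corners yields a representation without bends.

In any planar rectilinear drawing, each $4$-cycle is a rectangle, and consecutive rectangles lie on opposite sides of their common edge. It follows that the path $u_0,\dots,u_h$ makes the same turn $\varepsilon\in\{-1,1\}$ at all its inner vertices. For $0<i<h$, the paths $x_iu_iu_{i+1}$ and $u_{i-1}u_iy_i$ are straight, and a further edge at $x_i$ or $y_i$ must be collinear with the edge to $u_i$.

For (a), attach pendant edges to $A_{\ell+3}$ at $x_1$ and $y_{\ell+2}$. The spine consists of these two edges and the path $x_1,u_1,\dots,u_{\ell+2},y_{\ell+2}$. It turns exactly at $u_2,\dots,u_{\ell+1}$.

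For (b), let $Y_8=O_8$. To build $Y_{\ell+1}$, take $A_{13}$, the coil $Y_\ell$, and a \emph{domino} formed by two $4$-cycles with a common edge $d_1d_2$. Identify the ends of $Y_\ell$ with $y_3$ and $d_1$, and attach pendant edges at $x_1$ and $d_2$. Let $d'\ne d_2$ be a neighbor of $d_1$ in the domino, and add a path $P$ with $\ell$ inner vertices from $d'$ to $y_{12}$. The spine consists of the first pendant edge, the path $x_1,u_1,u_2,u_3,y_3$, the spine of $Y_\ell$, the edge $d_1d_2$, and the second pendant edge.

In a planar rectilinear drawing the spine passes straight through the domino. So its rotation is $\varepsilon+\rho$, where $\rho=\pm\ell$ is the rotation of the spine of $Y_\ell$. Consider the cycle that follows the spine from $u_3$ to $d_1$, continues to $d'$ and along $P$, and returns through $u_{12},\dots,u_4$. Its rotation is $\pm4$. The vertices $u_{11},\dots,u_4$ contribute $-8\varepsilon$, and each of $d_1,d',u_3$ contributes at most $1$ in absolute value. Thus the rotation $\pi$ of $P$ satisfies
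\begin{equation}\label{eq:coil}
|\rho-8\varepsilon+\pi|\le7.
\end{equation}
If $\varepsilon$ and $\rho$ had opposite signs, we would get $|\pi|\ge\ell+1$, which is impossible. So the spine has rotation $\pm(\ell+1)$.

To obtain a drawing, choose $\varepsilon=1$ and $\rho=\ell$. Glue all parts other than $P$ in their outer faces, by Lemma~\ref{le:glue}. The two ends divide the outer boundary into two walks. After mirroring the domino if necessary, $d'$ and $y_{12}$ lie on the same walk. Join them by an edge through the outer face, and give it the bends for which the new face that avoids the ends has turn $4$. With the mark in the other new face, this is a representation. By~\eqref{eq:coil}, the new edge has at most $|\ell-8|+7\le\ell$ bends, and we replace them by inner vertices of $P$.

A $3$-connected minor of a graph that is split at a separation pair is a minor of one of the two sides plus an edge joining the pair. Add an edge between the ends of $Y_{\ell+1}$ and split at $\{y_3,d_1\}$. One side is $Y_\ell$, and the other is a subdivision of a graph that does not depend on $\ell$. The bound $c_0$ follows by induction.
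\end{proof}

A \emph{folding} of a graph $L$ with integer edge lengths $\ell(e)\ge0$ is a map $p:V(L)\to\Z$ with $|p(u)-p(v)|=\ell(uv)$ for every edge $uv$. Finding one is the one-dimensional embedding problem of Saxe~\cite{saxe}. The \emph{cyclomatic number} of a connected graph $L$ is $|E(L)|-|V(L)|+1$.

\begin{lemma}\label{le:fold}
It is W[1]-hard, with respect to the cyclomatic number, to decide whether a connected planar graph of maximum degree at most $3$, with edge lengths given in unary, has a folding.
\end{lemma}
\begin{proof}
We reduce from the following problem with parameter $r\ge2$, which includes the W[1]-hard problem \textsc{Grid Tiling}~\cite[Section~14.4.1]{cygan}. Each edge $uv$ of the $r\times r$ grid has a non-empty set $R_{uv}\subseteq\{1,\dots,\mu\}^2$. We have to assign a value to each vertex so that the pair on each edge lies in its set.

Number the pairs $(v,i)$ of a vertex and a value by $x=1,\dots,r^2\mu$. Set $g(v,i)=\sum_{j=1}^4x^jb^j$, where $b=4(r^2\mu)^4+1$. A sum of four such numbers determines the first four power sums of their indices $x$, and hence the multiset of its summands. Let $Z$ be the largest number $g(v,i)$. Color the grid properly in black and white. For an edge $uv$ with $u$ white, let
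\[S_{uv}=\{4Z+g(v,j)-g(u,i):(i,j)\in R_{uv}\}\subseteq[3Z,5Z].\]

Replace $uv$ by two paths. The first has one edge of length $x$ for each $x\in S_{uv}$, and one edge whose length is the sum of $S_{uv}$. It allows exactly those distances $|p(u)-p(v)|$ that are twice the sum of a subset of $S_{uv}$. The second has one edge of length $8Z$ and $2Z$ edges of length $1$. It allows exactly the even distances in $[6Z,10Z]$. Together they allow exactly the distances $2x$ with $x\in S_{uv}$. Finally, expand each grid vertex into a path of edges of length $0$, so that the graph stays planar and has maximum degree $3$. The cyclomatic number is $O(r^2)$, and all lengths are polynomial.

A solution of the grid instance gives a folding: place a vertex $v$ with value $i$ at $2g(v,i)$ if it is white and at $8Z+2g(v,i)$ if it is black. Conversely, a folding selects a pair $(i,j)\in R_{uv}$ for each grid edge. Around each cell, the four numbers $4Z+g(v,j)-g(u,i)$ have a signed sum equal to $0$. The summands $g$ contribute less than $4Z$ in absolute value, so the summands $4Z$ cancel. Then the four positive and the four negative summands $g$ form the same multiset. Hence the two edges of the cell at any of its vertices select the same value for that vertex. All edges at a grid vertex are linked through cells, so we obtain a solution.
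\end{proof}

\begin{theorem}\label{th:hard}
Deciding whether a planar graph has a planar rectilinear drawing is W[1]-hard with respect to $k$ on graphs with no $W_k$ minor. The same holds on graphs with no $K_{2,k}$ minor, and hence on graphs with no $\Theta_k$ minor.
\end{theorem}
\begin{proof}
Let $L$ be an instance of Lemma~\ref{le:fold} with $\nu$ edges and cyclomatic number $q$. Set $\lambda=2\nu+4$ and $\Delta=\nu(\lambda+2)+5$. Obtain $G$ by replacing each edge $e$ by a $\Delta\ell(e)$-coil followed by a \emph{slack path} with $\lambda$ inner vertices.

Suppose that $G$ has a planar rectilinear drawing. Give each dart of $L$ the signed length $\pm\ell(e)$ that equals the rotation of its spine divided by $\Delta$. A cycle of $L$ corresponds to a cycle of $G$ through the spines and slack paths. This cycle has rotation $\pm4$ and at most $\nu(\lambda+2)$ vertices that are not inner vertices of spines. So the sum of the signed lengths is an integer of absolute value at most $(\nu(\lambda+2)+4)/\Delta<1$. It is therefore $0$ on every cycle, and the signed lengths define a folding.

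Conversely, let $p$ be a folding. Draw the coil of each edge $uv$ with its ends on the outer face and with rotation $\Delta(p(v)-p(u))$ from $u$ towards $v$. Assemble the coils according to an embedding of $L$, treating each slack path as a single edge. Choose any valid angles at the vertices of $L$ and at the ends of the coils, and mark a corner at a vertex of $L$. Only the faces that come from $L$ may have a wrong turn.

The edges outside a spanning tree of $L$ form a spanning tree of the dual. Processing the latter from its leaves, we put bends on the corresponding slack edges so that all faces but one, and hence all faces, have turn $4$. On the fundamental cycle of such an edge, the rotations of the spines cancel and no other edge has bends. So this edge has at most $2\nu+4=\lambda$ bends. Replacing them by vertices of the slack path gives a planar rectilinear drawing of $G$.

If we use the coils $Y_\ell$, then every $3$-connected minor of $G$ has at most $c_0$ edges or is a minor of $L$. The wheel $W_k$ has cyclomatic number $k$. So $G$ has no $W_k$ minor for $k=q+c_0+1$.

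If we use the coils $O_\ell$, then deleting $q$ edges from the slack paths makes $G$ outerplanar. Deleting an edge from a graph with a $K_{2,2t}$ minor leaves a $K_{2,t}$ minor. Indeed, either the deletion affects at most one of the $2t$ branch sets of degree $2$, or it splits one of the other two branch sets, and we keep the part that is adjacent to at least $t$ of the former. So $G$ has no $K_{2,k}$ minor for $k=3\cdot2^q$.
\end{proof}

\section{Conclusions}\label{se:con}

We extended the linear-time rectilinear planarity test for outerplanar graphs to bend minimization on every class of planar graphs that excludes a wheel and a theta graph. On these classes the optimum can also be maintained in logarithmic time, whereas excluding only one of the two minors leads to a W[1]-hard problem. Two questions remain.

First, we do not settle whether rectilinear planarity of all series-parallel graphs can be tested in linear time~\cite{frati}. Theorem~\ref{th:hard} does not rule this out, since it concerns large wheels. However, series-parallel graphs can force unbounded spirality~\cite{dklo}, so Theorem~\ref{th:bounded} does not extend to them.

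Second, the factorial in Lemma~\ref{le:reduce} makes our bound on $f(k)$ a tower of exponentials whose height is linear in $k$. What is the best bound on the spirality in Theorem~\ref{th:bounded}, and can bends be minimized on $\Gk$ in $2^{k^{O(1)}}n$ time?

\end{document}
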